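# Acyclic 4-manifolds with sphere boundary and connected shadow-complexity at most five are standard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koda and Naoe proved that an acyclic 4-manifold with boundary $S^3$ and connected shadow-complexity at most 2 is diffeomorphic to $B^4$. We raise the bound to 5. The proof uses no computer enumeration. It also shows that the dodecahedral spine of the Poincaré sphere is the only non-contractible acyclic special polyhedron with at most five vertices.

## 1. Introduction

Manifolds are compact, oriented and smooth. A compact connected 2-polyhedron $X$ is *simple* if the link of each point is a circle, a theta graph or $K_4$, or, at boundary points, an arc or a tripod. It is *closed* if it has no boundary points. Points with link $K_4$ are *vertices*. The non-manifold points form the singular set $S(X)$, and the components of $X\setminus S(X)$ are the *regions*. A closed simple polyhedron is *special* if it has a vertex and all its regions are open discs.

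A *shadow* of a 4-manifold $M$ is a properly embedded, locally flat simple polyhedron onto which $M$ collapses. The *connected complexity* of $X$ is the largest number of vertices in a component of $S(X)$. Its minimum over all shadows of $M$ is the *connected shadow-complexity* $\mathrm{sc}^*(M)$ [KMN]. It is at most the shadow-complexity $\mathrm{sc}(M)$, the least total number of vertices of a shadow.

Koda and Naoe ask whether every acyclic 2-handlebody with boundary $S^3$ is diffeomorphic to $B^4$.

**Previous results.** Costantino [C] settled the case of special shadows with at most one vertex, and Naoe [N] the case $\mathrm{sc}=0$. The best result I know is that of Koda and Naoe [KN], who settled $\mathrm{sc}^*\le2$.

Fagan, Qiu and Wang [FQW1] classified by computer the acyclic special polyhedra with at most four vertices, and some of those with five. They deduced that those with at most four vertices are contractible. In [FQW2] they showed that the contractible ones with at most five vertices 3-deform to a point. That identifies $M\times I$, but not $M$.

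**New results.**

**Theorem A.** *Every acyclic 4-manifold $M$ with $\partial M\cong S^3$ and $\mathrm{sc}^*(M)\le5$ is diffeomorphic to $B^4$.*

Call an acyclic 4-manifold with boundary $S^3$ a *fake ball* if it is not diffeomorphic to $B^4$. Section 2 defines two combinatorial kinds of region, of *type I* and *type II*. Theorem A follows from the next two results, the first of which holds in every complexity.

**Theorem B.** *If some fake ball has a shadow of connected complexity at most $N$, then some fake ball has a special shadow with at most $N$ vertices and no region of type I or II.*

**Theorem C.** *Let $X$ be an acyclic special polyhedron with at most five vertices. Either $X$ has a region of type I or II and is contractible, or $X$ is the 2-skeleton of the Poincaré dodecahedral space.*

Type I extends the cancellation condition of [KN], from which I take the use of Gabai's theorem on 0-surgery. Type II uses the genus one case of that theorem, and is needed for five vertices (see the final remark). Cutting along the tori that lie over curves in a shadow is an idea from [M, KMN].

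## 2. Regions of type I and II

Let $X$ be an acyclic special polyhedron with $n$ vertices. Then $G=S(X)$ is a connected 4-regular graph, and $X$ has $n+1$ regions. We write $[uv]$ for an edge joining $u$ and $v$. A *monogon* or *bigon* is a region whose boundary has length 1 or 2.

Three germs of regions meet along each edge. The *label* of the edge is the multiset $abc$ of these regions, and its *vector* is the formal sum $a+b+c$ over $\mathbb F_2$. A label is *repeated* if some region occurs in it more than once. The boundaries of the regions form a basis of the mod 2 cycle space of $G$. Dually:

**(2.1)** The edge vectors span the space with basis the regions. A set of edges has vector sum zero if and only if it is a *cut*, meaning the set of edges between some vertex set and its complement.

At a vertex, the four half-edges and six germs are the vertices and edges of $K_4$. In particular, any two labels at a vertex share a region. The four vectors at a vertex are never all equal, because a simple cycle through the vertex uses exactly two half-edges.

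Suppose a simple cycle in $G$ passes through a vertex from half-edge 1 to half-edge 2. It carries the germs $12,13,14$ to $12,23,24$. Going once around the cycle permutes three sheets, and this permutation is the *monodromy* of the cycle.

A set $A$ of regions is *saturated* if no edge has exactly two germs in $A$. An edge is *$A$-full* if it has three germs in $A$, and *$A$-empty* if it has none. Let $\langle a\rangle$ be the smallest saturated set containing the region $a$.

For saturated $A$, the germs outside $A$ at a vertex form a subgraph of $K_4$ with no vertex of degree one. The possibilities are:

| germs outside $A$ | none | triangle | 4-cycle | $K_4$ minus an edge | $K_4$ |
|---|---|---|---|---|---|
| $A$-full half-edges | 4 | 1 | 0 | 0 | 0 |
| $A$-empty half-edges | 0 | 0 | 0 | 2 | 4 |

Thus the union $Y(A)$ of the closed regions outside $A$ is a disjoint union of closed simple polyhedra. Its singular set consists of the $A$-empty edges. Every component of $Y(A)$ contains an $A$-empty edge, since otherwise it would be a mod 2 cycle.

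**Definition.** A region $a$ has

- *type I* if the basis vector $a$ is a sum of vectors of $\langle a\rangle$-full edges;
- *type II* if the $\langle a\rangle$-empty edges form a single simple cycle whose monodromy is not a 3-cycle.

Let $X_a$ be $X$ minus the open region $a$. Then $H_1(X_a)=\mathbb Z$, and $H_2(X_a)=0$ with any coefficients. The other regions of $\langle a\rangle$ can be collapsed one after another. So $X_a$ collapses onto a complex $Z$ consisting of $Y=Y(\langle a\rangle)$, the vertices of $G$, and some full edges. In particular:

**(2.2)** If $Y(\langle a\rangle)$ is connected, its Euler characteristic is non-negative.

Let $Y_{12}$ be the tripod bundle over the circle whose monodromy is a transposition.

**Lemma 1.** *If $a$ has type I, then the components of $Y$ are acyclic, and $Z$ is homotopy equivalent to their wedge with one circle. If $a$ has type II, then $X_a$ collapses onto $Y$, and $Y$ is $Y_{12}$ with its two boundary circles joined by an annulus.*

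*Proof.* For type I, take a set of full edges with vector sum $a$. Its indicator function is a mod 2 cocycle on $X_a$ that is non-zero on $\partial a$ and vanishes on the edges of $Y$. Hence some edge of $Z\setminus Y$ is non-separating. The claim follows from $H_1(Z)=\mathbb Z$ and $H_2(Z)=0$.

For type II, $Y$ is connected and has no vertices. The mod 2 boundaries of its regions are independent and lie in one circle, so it has only one region. This region has two or three boundary circles and $\chi\ge0$. Hence it is an annulus, and the monodromy is a transposition. Since $\chi(Y)=0=\chi(Z)$, the rest of $Z$ consists of trees. ∎

## 3. Proof of Theorem B

We use the following theorem [G, Corollary 8.3].

**Theorem (Gabai).** *The genus of a knot in $S^3$ is the least genus of a closed orientable non-separating surface in its 0-surgery.*

It has a standard consequence:

**(3.1)** If attaching one 2-handle to $S^1\times B^3$ gives a manifold with boundary $S^3$, then that manifold is $B^4$.

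Indeed, the belt circle is unknotted, so the attaching circle meets a non-separating sphere once, and the handles cancel.

Write $M_K$ for a regular neighbourhood of a connected subpolyhedron $K$ of a shadow. By collapsing triangles with free edges, $K$ collapses onto the union of a graph and disjoint closed simple polyhedra $Y_i$. So $M_K$ is a boundary connected sum of the $M_{Y_i}$ and a 1-handlebody. Passing to the $Y_i$ does not increase connected complexity. If $M_K$ is acyclic with boundary $S^3$, then so is each $M_{Y_i}$.

Hence some fake ball $M$ has a closed shadow $X$ of connected complexity at most $N$. Among all such pairs, minimize first the number of vertices and then the number of components of $S(X)$. Every proper closed simple subpolyhedron of $X$ is smaller in this order.

### $X$ is special

Let $\gamma$ be a simple closed curve in a region. Since $X$ is acyclic, $\gamma$ is two-sided and separating. By Mayer–Vietoris, $X=A\cup_\gamma B$, where $A$ is acyclic and $H_1(B)=\mathbb Z$ is generated by $\gamma$.

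Correspondingly $M=M_A\cup_\nu M_B$, glued along a solid torus $\nu$ with core $\gamma$. Write $\partial M_A=E_A\cup\nu$ and $\partial M_B=E_B\cup\nu$. Then $S^3=E_A\cup E_B$, so $E_A$ or $E_B$ is a solid torus.

Suppose $E_A$ is a solid torus. Then the homology sphere $\partial M_A$ is $S^3$, and $\gamma$ is unknotted in it. By minimality $M_A\cong B^4$. Thus $M$ is $M_B$ with a 2-handle attached along $\gamma$.

Suppose $E_B$ is a solid torus. Its meridian dies in $H_1(M_B)$, so it is the meridian of $\nu$. Therefore $\partial M_A\cong S^3$, and $M_A\cong B^4$ by minimality. Also $(\partial M_B,\nu)\cong(S^1\times S^2,S^1\times D^2)$.

A collar of $\nu$ in $M_A$ is a copy of $S^1\times B^3$, and replacing it by $M_B$ gives $M$. After adding an exterior collar, we see that $M$ is obtained from $B^4$ by replacing a neighbourhood of an interior framed circle by $M_B$. Every framed circle in $B^4$ is isotopic to a pushed-in framed unknot. So again $M$ is $M_B$ with a 2-handle attached along $\gamma$, with some framing.

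In both cases $B\cup_\gamma D^2$ is a shadow of $M$. By minimality $A$ has no singular points, so it is a disc. Since $X\ne S^2$, all regions are discs and $S(X)$ is connected. Capping a tripod bundle over a circle with discs never gives an acyclic polyhedron. So $X$ is special, with at most $N$ vertices.

### $X$ has no region of type I or II

For a region $a$, let $V=M_{X_a}$. Then $M$ is $V$ with a 2-handle $h$ attached along a knot $K^*\subset\partial V$. The manifold $\partial V$ is 0-surgery on the belt circle $K\subset S^3$.

Suppose $a$ has type I. By Lemma 1, $V$ is a boundary connected sum of $S^1\times B^3$ and acyclic manifolds $M_{Y_i}$. So $\partial V$ contains a non-separating sphere, and $K$ is unknotted by Gabai's theorem. Thus $\partial V\cong S^1\times S^2$, and each $\partial M_{Y_i}$ is $S^3$. Minimality gives $V\cong S^1\times B^3$. Then (3.1) gives $M\cong B^4$, a contradiction.

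Suppose $a$ has type II. By Lemma 1,
$$V=V'\cup(I\times S^1\times D^2),$$
where $V'\cong S^1\times B^3$ thickens $Y_{12}$. The gluing is along neighbourhoods of the two circles of $\partial Y_{12}$.

The exterior $E$ of these circles in $\partial V'$ is a pair-of-pants bundle over $S^1$ whose monodromy is a half-turn. So $E$ is Seifert fibred over an annulus with one cone point of order 2. A regular fibre meets the meridian twice on one boundary torus and once on the other. The manifold $\partial V$ is obtained by gluing these tori together, meridian to meridian, to form a torus $T$. Hence $\partial V$ is irreducible, and the fibres on the two sides of $T$ have different slopes.

Essential annuli and tori in $E$ are isotopic to vertical ones, because the base orbifold has negative Euler characteristic [H, Proposition 1.11]. Since the slopes differ, every incompressible torus in $\partial V$ can be isotoped off $T$. It is then boundary-parallel in $E$, and so it is isotopic to $T$.

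By Gabai's theorem, $K$ has genus one. Capping a genus one Seifert surface gives a non-separating torus that meets $K^*$ once. This torus is incompressible, since $\partial V$ is irreducible. So we may isotope $K^*$ to meet $I\times S^1\times\partial D^2$ in a single arc $I\times\{\mathrm{pt}\}$.

Split $S^1$ into arcs $J$ and $J'$, with this point lying over the interior of $J$. Then $I\times J\times D^2$ is a 1-handle attached to $V'$, and $I\times J'\times D^2$ is a 2-handle disjoint from $K^*$. The handle $h$ cancels the 1-handle. Thus $M$ is $V'$ with one 2-handle attached, and (3.1) gives a contradiction. ∎

## 4. Polyhedra with no region of type I

Throughout Sections 4 and 5, $X$ is acyclic and special, has $n\le5$ vertices, and has no region of type I. The definition gives:

**(4.1)** No $\langle a\rangle$ contains all regions. No label is $aaa$. If $aab$ is a label, then $a\notin\langle b\rangle$.

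**Lemma 2.** *If $A$ is a proper saturated set, then $Y(A)$ is connected and at least three regions lie outside $A$.*

*Proof.* Suppose $Y(A)$ is disconnected. At least two edges leave the vertex set of each component, and they are $A$-full. By the table, they meet the component at distinct vertices, which lie on no $A$-empty edge. So each component has at least three vertices, and $n\ge6$.

Suppose at most two regions lie outside $A$. An $A$-empty edge then has a label $xxy$, and $\langle x\rangle$ contains both outside regions. Every edge of $Y(A)$ is therefore $\langle x\rangle$-full. So $Y(A)$ and $Y(\langle x\rangle)$ share no edge, and hence no vertex. Their union $Y(A\cap\langle x\rangle)$ is disconnected, a contradiction. ∎

Thus the following condition holds when $n\le4$. We prove it for $n=5$ in Section 5, under a further hypothesis.

**(S)** Every $\langle a\rangle$ has at most two elements.

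**Lemma 3.** *Under (S), the labels at a vertex have one of the following forms, where different letters denote different regions.*

| type | labels |
|---|---|
| H | $ace,\ adf,\ bcf,\ bde$ |
| P | $abd,\ abe,\ acd,\ ace$ |
| Q | $aab,\ axy,\ axz,\ byz$ |
| D₁ | $abc,\ abc,\ abd,\ abd$ |
| D₂ | $abc,\ abc,\ aad,\ bbd$ |

*Proof.* If no label is repeated, two germs of the same region are opposite in $K_4$. Zero, one or two such pairs give H, P or D₁. Three would give four equal vectors.

If $aab$ occurs, then $\{a,b\}$ is saturated and all its full edges have label $aab$. So there is only one full half-edge, and the other labels are $axy,axz,byz$ with $x,y,z\notin\{a,b\}$. By (S), $x\ne y,z$. This gives Q, or D₂ if $y=z$. ∎

At a vertex of type P we call $a$ *doubled*. Two half-edges there that share two regions are joined by a germ of the undoubled one. We will use the following facts.

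**(4.2)** A cycle passing a P vertex from label $gsp$ to label $gsq$, with $s$ doubled, carries the sheets $(g,s,p)$ to $(g,q,s)$.

**(4.3)** If two parallel edges share just one region, occurring once in each label, then that region is a bigon.

**(4.4)** By (2.1), a vertex of type D separates $G$ into two sides. A side whose vertices all have type D contains a loop, as one sees by passing to smaller sides.

**(4.5)** A loop is based at a vertex of type D. In the notation of Lemma 3 we may take its label to be $abc$, and then $c$ is a monogon.

**Lemma 4.** *Assume (S), and that $G$ has no loops. Then distinct edges have distinct vectors. In particular there are no triple edges, and all vertices have type H, P or Q.*

*Proof.* Two equal vectors give a cut with two edges. Its smaller side consists of two vertices $u,v$ joined by three edges. Neither has type D, by (4.4). Neither has type P, since the doubled region would be a bigon by (4.3).

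For type H, and for type Q with $byz$ among the three edges, (4.3) gives two bigons. For type Q with the three edges $aab,axy,axz$, the regions $a$ and $x$ meet only $u$ and $v$. So in all cases the other vertices meet at most four regions, and they have type D. Now (4.4) gives a loop. ∎

Continue to assume (S) and no loops. Suppose that $n=4$, or that $n=5$ and there is a bigon. In the first case let $G'=G$. In the second let $G'$ be $G$ with the two edges of the bigon contracted to a vertex $*$. Then $G'$ has four vertices and eight edges, labelled by five regions.

**Lemma 5.** *No label of $G'$ is repeated. The complements of the labels are the eight edges of a simple graph $\Gamma$ on the five regions, and each vertex of $G'$ gives a 4-cycle in $\Gamma$. If $n=4$, then $\Gamma$ is a wheel. If $n=5$, then each pair of opposite corners of the 4-cycle of $*$ contains a vertex of degree 3 in $\Gamma$.*

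*Proof.* An edge $aab$ has an end other than $*$, with labels $aab,axy,axz,byz$. By (S) and (4.1), the only possible vectors are $b$ and those of
$$axy,\ axz,\ ayz,\ bxy,\ bxz,\ byz,\ xyz.$$
So all eight occur. But only $xyz$ has an odd number of the letters $x,y,z$, while the vectors at each vertex of $G'$ sum to zero. This is impossible.

The four edges of $\Gamma$ given by a vertex of $G'$ sum to zero, so they form a 4-cycle. Each edge of $\Gamma$ lies on two of these four cycles. Hence a vertex of degree $k$ lies on $k$ of them.

If the two edges of $K_5$ missing from $\Gamma$ are disjoint, then $\Gamma$ is a wheel and we are done. Otherwise call the regions $a,b,c,d,e$ and the missing edges $eb,ed$. The cycles through $e$ avoid the edge $bd$. So the two cycles avoiding $e$ both contain $bd$ and $ac$. One of them belongs to $*$, since otherwise $e$ would be both doubled and a bigon. The adjacent corners $b,d$ of that cycle have degree 3. ∎

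**Proposition 6.** *$n=5$.*

*Proof.* Suppose $n\le4$. By Lemma 3, $n\ge3$.

If there is a loop, there is a monogon. All other vertices then meet at most four regions, so they have type D. By (4.4) there is a second loop, with a second monogon. A third vertex meets at most three regions, which is impossible.

By Lemmas 4 and 5, $n=4$ and $\Gamma$ is a wheel, with hub $h$ and rim vertices $r_i$, $i\in\mathbb Z/4$. Exactly one 4-cycle of the wheel avoids $r_i$, so $X$ is determined. It has vertices $v_i$, edges $c_i\colon v_i\to v_{i+1}$ labelled $hr_ir_{i+1}$, and edges $d_i\colon v_i\to v_{i+2}$ labelled $r_{i-1}r_ir_{i+2}$. We have
$$\partial r_i=c_i+d_{i+1}+c_{i-1}-d_{i+2}-d_i.$$
So $\sum(-1)^ir_i$ is a non-zero 2-cycle mod 3, a contradiction. ∎

## 5. Five vertices

Assume now that $n=5$ and that $X$ also has no region of type II. This means:

**(5.1)** If the $\langle a\rangle$-empty edges form a single simple cycle, then its monodromy is a 3-cycle.

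We show that there is at most one such $X$.

A *coil* $(x,y,p)$ is a loop labelled $xxy$ at a vertex whose other two edges are labelled $xyp$. In passing from one of these edges to the other, the boundaries of $x,y,p$ run $2,-1,0$ times around the suitably oriented loop. Inspection of the gluings shows that a loop whose monodromy is a 3-cycle has this form.

**Lemma 7.** *If all $\langle a\rangle$-empty edges have the same vector, then there is just one, and it is a coil $(x,y,p)$ with $p\in\langle a\rangle$.*

*Proof.* These edges form a non-empty subgraph with even degrees, and a cycle containing one of them contains all. So they form a simple cycle $C$, and no two vertices of $C$ are joined by a path avoiding its edges. The union of the boundaries of the regions in $\langle a\rangle$ is connected, avoids the edges of $C$, and meets every vertex of $C$. Thus $C$ is a loop, and (5.1) applies. ∎

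### Step 1. Condition (S) holds

Otherwise, by Lemma 2, some $\langle a\rangle$ has three elements. Its complement $\{x,y,z\}$ is not saturated, since $G$ is connected. So no region generates a saturated set containing that complement. It follows that either all $\langle a\rangle$-empty edges have label $xyz$ or, after renaming, all have label $xxy$ or $zzy$. In both cases Lemma 7 applies.

Now let $(x,y,p)$ be any coil on three distinct regions. Then $\langle x\rangle=\{x,y,p\}$. As $x$ does not have type I, the $\langle x\rangle$-full edges have vector $y$ or $x+y+p$. The vector $y$ occurs only on the loop, by (2.1). Hence the two edges leaving the coil end at distinct vertices $u,v$, each with only one full half-edge.

By the first paragraph, the unique $\langle x\rangle$-empty edge is a coil $(z,q,s)$ with $s\in\{x,y,p\}$. Here $s\ne x$, since $\langle z\rangle$ has three elements. Rename so that $a$ is the sixth region.

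*Suppose $s=p$ for some coil.* The possible labels are
$$xxy,\quad xyp,\quad zzq,\quad zqp,\quad aap,\quad a\xi\zeta\qquad(\xi\in\{x,y\},\ \zeta\in\{z,q\}).$$

If $aap$ occurs, then $\langle a\rangle=\{a,p\}$, and the singular set of $Y(\langle a\rangle)$ consists of the two loops. By Lemma 2 and (2.2), their complement in $Y(\langle a\rangle)$ is an annulus. Its boundary covers each loop three times, which gives a 2-cycle mod 3.

If $aap$ does not occur, then $u$ and $v$ each have labels of the form $xyp,zqp,ax\zeta,ay\zeta'$ with $\zeta\neq\zeta'$. By parity, all labels at the fifth vertex $w$ have the form $a\xi\zeta$. A loop at $w$ would give a monogon, but every region meets $u$. So $w$ is doubly joined to $u$, and $a$ is a bigon by (4.3). But $a$ also meets $v$.

*Suppose $s=y$ for every coil.* Starting from $(z,q,y)$ we get a third coil $(t,t',q)$ with $t,t'\in\{a,x,p\}$. The list of $\langle x\rangle$-full labels forces $t=a$, and $y\notin\langle a\rangle$ forces $t'=p$.

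So $u$ and $v$ are joined through each of the three coils, and also by an edge $xza$. Orient the first two regions of each coil to run from $u$ to $v$ through that coil. Then
$$9(x+2y)+6(z+2q)+4(a+2p)$$
is a 2-cycle mod 19. This contradiction proves (S).

### Step 2. There are no loops

Use the notation of (4.5). At a D₁ vertex, shrinking the closed monogon to a point gives an acyclic special polyhedron with four vertices. Its labels are labels of $X$, so it has no region of type I. This contradicts Proposition 6.

At a D₂ vertex, $\{a,d\}$ and $\{b,d\}$ are saturated. Let $x,y$ be the two remaining regions. By (2.1), some label has an odd number of germs in $\{a,b\}$. By (S) and (4.1) it is $axy$ or $bxy$, say $axy$. Then $xxy$ and $yyx$ cannot occur, so every $\langle b\rangle$-empty edge has label $axy$. This contradicts Lemma 7.

From now on Lemma 4 applies. In particular, no label occurs twice.

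### Step 3. There are no bigons

Suppose a bigon has ends $u,v$. Four other strands run along its two edges. They join the two outer edges at $u$ to the two outer edges at $v$.

If they realize all four possible pairs, then shrinking the bigon to a point gives an acyclic special polyhedron with four vertices. This contradicts Proposition 6, as in Step 2.

Otherwise the strands run in two parallel pairs. By Lemma 5 we may name the regions so that strands $a,b$ join $abd$ at $u$ to $abe$ at $v$, and strands $a,c$ join $acd$ at $u$ to $ace$ at $v$. The corners $b,c$ are opposite on the 4-cycle of $*$, so we may assume that $b$ has degree 3 in $\Gamma$.

Then $\langle b\rangle=\{b\}$. Its empty edges form one cycle, consisting of $acd$, a bigon edge, $ace$, and an edge labelled $ade$ or $cde$. Replacing one region at a time around these three triples gives a transposition; for example, $acd\to ace\to ade\to adc$.

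The passage through $u$ and $v$ is just the replacement of $d$ by $e$. By (4.2), each of the two other vertices contributes an extra transposition. So the monodromy is odd, contrary to (5.1).

Now consider a double edge with neither end of type Q. Its two labels share two regions, so both ends have type P. Different regions are doubled at the two ends, since there is no bigon. Thus:

**(5.2)** Such a double edge has labels $s\pi,t\pi$, where $\pi$ is a pair of regions. The other labels are $s\pi',t\pi'$ at one end and $s\pi'',t\pi''$ at the other. The pairs $\pi'$ and $\pi''$ each meet $\pi$ in one element, and these two elements differ.

### Step 4. At most one label is repeated

Suppose $[uv]$ has label $aab$ and $[ww']$ has label $ccd$. Their four ends are distinct, and so are the regions $a,b,c,d$. Let $r$ be the fifth vertex, and let $x,y$ be the remaining regions. Every other label has the form $\alpha\gamma\xi$, $\alpha xy$ or $\gamma xy$, where $\alpha\in\{a,b\}$, $\gamma\in\{c,d\}$ and $\xi\in\{x,y\}$.

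The edge $aab$ and the edges $\alpha xy$ are the $\langle c\rangle$-empty edges, so they form a cycle. Likewise $ccd$ and the edges $\gamma xy$ form a cycle. If both cycles had length three, the vectors at $r$ would not sum to zero. So assume that the first has length two. Its second edge is $axy$, since there is no bigon.

By (5.1), the monodromy of this cycle does not fix the sheet $b$. So, after exchanging $u$ and $v$ if necessary, their other labels are
$$a\gamma x,\ b\gamma y\ \text{ at } u,\qquad a\gamma' y,\ b\gamma' x\ \text{ at } v.\tag{$*$}$$

*Suppose the second cycle has length three.* Up to symmetry, $[wr]=cxy$ and $[w'r]=dxy$, and the remaining labels are
$$\alpha cx,\ \alpha dy\ \text{ at } w,\qquad \alpha'cx,\ \alpha'cy\ \text{ at } w',\qquad \alpha''c\xi,\ \alpha''d\xi\ \text{ at } r.$$
Two of these six half-edges are joined to each other. As there is no bigon, the resulting edge is $\alpha cx$, running from $w$ to $w'$ or to $r$. The other four labels are then $\{\alpha dy,\alpha cy,\alpha''c\xi,\alpha''d\xi\}$ or $\{\alpha dy,\alpha dx,\alpha'cx,\alpha'cy\}$. Neither set has the form $(*)$.

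*Suppose the second cycle has length two.* As in $(*)$, the other labels are $\alpha cx,\alpha dy$ at $w$ and $\alpha'cy,\alpha'dx$ at $w'$. By (4.3), there are no further double edges. So $r$ is adjacent to all four other vertices, and up to symmetry there are edges $[uw]=acx$ and $[vw']$.

Then $[ur]=bcy$ and $[wr]=ady$. The label of $[vw']$ is $acy$ or $bdx$, so the other two labels at $r$ are $\{bcx,adx\}$ or $\{ady,bcy\}$. The first choice puts the disjoint labels $bcy$ and $adx$ at $r$. The second uses a label twice.

### Step 5. No label is repeated

Suppose an edge $e$ from $u$ to $v$ has label $aab$. Call the other regions $1,2,3,4$. Every vertex meets $a$ or $b$. So the $\langle a\rangle$-empty edges form one cycle $C$, of length 2 or 3, avoiding $u$ and $v$. Its vertices have type P, and its monodromy is a 3-cycle.

Each edge outside $C\cup e$ has a label $\alpha ij$, with a *letter* $\alpha\in\{a,b\}$ and a *pair* $ij$. At $u$, and likewise at $v$, the three pairs form a triangle $ij,jk,ki$, and exactly one letter is $b$. An edge parallel to $e$ has letter $a$, since there is no bigon. Each vertex of $C$ has two half-edges outside $C$, its *legs*, and these have the same letter.

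**A test.** Following the germs of $a$ and $b$, the lettered edges form three paths. Suppose all three run from $u$ to $v$. Then $\partial b=e-P_0$ and $\partial a=2e-P_1-P_2$.

Record the three sheets along $C$ as ordered triples. When a path in $Y(\langle a\rangle)$ crosses $C$ from the sheet in position $i$ to the sheet in position $j$, give the crossing the value $j-i\in\mathbb Z/3$. Since the monodromy is a cyclic shift, this defines a non-zero homomorphism $H_1(Y(\langle a\rangle))\to\mathbb Z/3$. It extends over $X$ if its value on $P_1+P_2-2P_0$ is zero. Hence:

**(5.3)** The crossing values along the three paths cannot sum to 0 mod 3.

**Case 1: $C$ has length 3.** We may take its labels to be $123,124,134$. For $i=2,3,4$, let $w_i$ be the vertex between the two labels containing $i$. The doubled region at $w_i$ is $1$ or $i$. By (4.2), the monodromy is trivial if $1$ is doubled at none or all of these vertices. Two cases remain up to symmetry. We list the sheets as $C$ passes $w_2,w_4,w_3$ in turn.

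*(i) Region 1 is doubled at $w_2$ and $w_4$ only.* The sheets are $123\to421\to413\to312$. The legs have pairs $13,14$ at $w_2$, pairs $12,13$ at $w_4$, and pairs $23,34$ at $w_3$.

Joining the two legs $13$ would give a bigon. So the legs split into the triangles $12,13,23$ at $u$ and $13,14,34$ at $v$. If both legs of $w_4$ went to $u$, then both legs of $w_2$ would go to $v$, and the label $a13$ would occur twice.

Hence the paths have pairs $(13,14)$, $(12,13)$ and $(23,34)$. They cross between positions $3\to1$, $2\to3$ and $3\to1$. This contradicts (5.3).

*(ii) Region 1 is doubled at $w_4$ only.* The sheets are $123\to142\to341\to231$. The legs have pairs $23,24$ at $w_2$, pairs $12,13$ at $w_4$, and pairs $23,34$ at $w_3$.

Suppose all six legs go to $u$ and $v$. Up to symmetry, $u$ receives both legs of $w_4$ and the leg $23$ of $w_2$. Then region 2 closes up along the triangle $uw_2w_4$, although it also meets $v$.

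So the two legs $23$ are joined, and there is an edge parallel to $e$. The two legs at $u$ have different letters. Up to exchanging $u$ and $v$, the paths therefore have pairs $(14)$, $(24,23,34)$ and $(12,13)$. Their crossings are $2\to3$, $1\to2$ and $3\to1$. This contradicts (5.3).

**Case 2: $C$ has length 2.** By (5.2), we may assume that its labels are $123,124$, with legs $13,14$ at one end $w$ and legs $23,24$ at the other end $w'$. The sheets are $123\to421\to231$. So the passages $13\to14$ and $24\to23$ both have value $+1$.

Let $r$ be the fifth vertex. Its four pairs form a closed walk of length four on $\{1,2,3,4\}$. Opposite steps of this walk are joined at $r$ by a germ of $a$ or $b$. Besides $e$, exactly three edges have both ends in $\{u,v,r\}$.

*(i) Two of these three edges are parallel.* We may assume that they join $u$ and $r$. As there is no bigon, they are $axy,axz$, and $x$ is doubled at $r$. The last label at $u$ is $byz$, and the last two at $r$ are $bxy,bxz$. The edge $byz$ is not parallel to $e$, so $r$ is adjacent to $v$. Up to symmetry, the labels are
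$$[ur]=a34,\,a23,\qquad [uw']=b24,\qquad [rw']=b23,\qquad [rv]=b34,\qquad [vw]=a13,\,a14.$$

Let $a',a''$ be the germs joining $e$ to $a34,a23$ at $u$. Let $a_3,a_4$ be the germs joining $e$ to $a13,a14$ at $v$. The $\langle3\rangle$-empty edges form the cycle $uw'wv$, and the $\langle4\rangle$-empty edges form the cycle $urw'wv$. Their sheets are
$$a'a''b\to42b\to412\to4a1\to ba_4a_3,$$
$$a'a''b\to3a2\to b32\to231\to13a\to a_4ba_3.$$
However the germs are matched along $e$, the two monodromies differ by a transposition. One of them contradicts (5.1).

*(ii) The three edges form a triangle $uvr$.* Then $r$ receives two legs, and $u$ and $v$ receive one each.

Suppose $r$ receives both legs of one vertex, say $w'$. The walk at $r$ is not $2,3,2,4$, since the letter of these legs would then be a bigon. So it is $3,2,4,1$. Up to exchanging $u$ and $v$, the paths are $[uv]$, $(13,14)$ and $(14,23,24,13)$. The crossing values are $+1$ and $-1$, contrary to (5.3).

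So we may assume that the leg $13$ ends at $r$ and the leg $14$ ends at $u$. Suppose the leg $24$ ends at $r$. It is then opposite to $13$, and the paths are $[uv]$, $urv$ and $(14,13,24,23)$. This again contradicts (5.3).

Thus the leg $23$ ends at $r$, and the leg $24$ ends at $v$. If the walk at $r$ were $3,1,4,2$, then $[ur]$ would have pair $24$. It would have the same letter as the legs $13$ and $14$, which is impossible at $u$. So the walk is $3,1,3,2$. The edges $[ur]$ and $[vr]$ have pairs $13$ and $23$, and the edge parallel to $e$ is $a34$.

If $[ur]$ and $[vr]$ had different letters, region 3 would close up along the triangle $uvr$, although it also meets $w$. So the paths are $a34$, $urv$ and $uwrw'v$. Give the oriented edges these weights:

| edge | $u\to v$ ($a34$) | $u\to w$ | $w'\to v$ | $w'\to w$ ($123$) | $w'\to w$ ($124$) | edges at $r$ |
|---|---|---|---|---|---|---|
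| weight | 3 | 2 | 2 | 3 | 1 | 0 |

The boundaries of regions $1,2,3,4$ have weights $-1+3-2$, $\ 1-3+2$, $\ 3-3$ and $2-1+2-3$, all zero. The three paths have weights $3,0,4$, and $P_0$ is one of the last two. Give $e$ the weight of $P_0$. Then $\partial b$ has weight 0, and $\partial a$ has weight $-7$ or $5$.

We obtain a cocycle on $X$ mod 7 or mod 5 whose value on $C$ is $\pm2$. This contradicts acyclicity.

So no label is repeated. All vertices now have type H or P, and $\langle a\rangle=\{a\}$ for every region $a$.

### Step 6. There are no double edges

In $G$, each vertex has as many double edges as non-neighbours, and the single edges form a subgraph with even degrees. Hence $G$ is $K_5$ or one of the following three graphs.

*(a) The doubled 5-cycle.* By (5.2), there is a fixed pair $s,t$ such that every label contains exactly one of them. The other four regions sum to a mod 2 cycle, a contradiction.

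*(b) Double edges $[ur]$, $[rv]$, $[ww']$, and single edges from each of $u,v$ to each of $w,w'$.* Apply (5.2) along $u,r,v$. The labels at these vertices are $s\pi_i,t\pi_i$, where $\pi_1,\dots,\pi_4$ is a trail in the complete graph on the other regions $1,2,3,4$.

By (5.2) for $[ww']$, we may assume that $s\pi_1,s\pi_4$ end at $w$ and that $t\pi_1,t\pi_4$ end at $w'$. Moreover $t$ is doubled at $w'$. The four edges $s\pi_i$ do not form a cut, so the trail is not closed. Up to reversal and renaming, it is $12,23,31,14$.

The $\{s\}$-empty edges $t\pi_i$ form a cycle with sheets
$$t12\to t23\to t31\to t14\to21t.$$
This contradicts (5.1).

*(c) Double edges $[ww']$, $[uv]$, single edges $[wu]$, $[w'v]$, and a vertex $r$ joined to all four others.* We may assume that $[ww']=123,124$, that $[wr]=a13$ and that $[wu]=a14$. The edges $[w'r]$ and $[w'v]$ have labels $\alpha23$ and $\alpha24$ in some order, with $\alpha\in\{a,b\}$. Also $[w'r]\ne b24$, because it must share a region with $a13$.

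By (5.2), $[ur]$ and $[vr]$ are obtained from $[wu]$ and $[w'v]$ by exchanging the same two regions $s,t$. Each of $[wu]$ and $[w'v]$ contains exactly one of $s,t$. The possibilities are:

| $[w'v]$ | choices of $st$ for which a label occurs twice | other choices |
|---|---|---|
| $a24$ | $12,\ 34,\ a3,\ b4$ | $ab$ |
| $b24$ | $34,\ a2,\ b1$ | $12,\ ab$ |
| $a23$ | $12,\ 34,\ 13,\ 24$ | $ab$ |

In the first row, the choice $ab$ puts the disjoint labels $a13$ and $b24$ at $r$. The remaining cases are listed below. In each, the $\{R\}$-empty edges form a single cycle.

| $[w'r]$ | $[w'v]$ | $[ur]$ | $[vr]$ | $[uv]$ | $R$ | sheets along the cycle |
|---|---|---|---|---|---|---|
| $b23$ | $b24$ | $a24$ | $b14$ | $ab1,ab2$ | 1 | $b24\to b32\to4a2\to ab2\to b42$ |
| $b23$ | $b24$ | $b14$ | $a24$ | $a12,b12$ | 1 | $b24\to b32\to4a2\to42b$ |
| $a24$ | $a23$ | $b14$ | $b23$ | $a12,b12$ | 1 | $a23\to a42\to3b2\to32a$ |
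| $a24$ | $a23$ | $b14$ | $b23$ | $a13,b13$ | 1 | $a23\to a42\to3b2\to a32$ |
| $a24$ | $a23$ | $b14$ | $b23$ | $a24,b24$ | 2 | $a14\to a31\to4b1\to a41$ |
| $a24$ | $a23$ | $b14$ | $b23$ | $a34,b34$ | 3 | $a14\to124\to2a4\to b14\to41a$ |

Every monodromy is a transposition, contrary to (5.1). Thus $G=K_5$.

### Step 7. All vertices have type H

In this step digits denote vertices. Suppose a region $R$ is doubled somewhere, and call the other regions $a,b,c,d,e$. The $\{R\}$-empty edges form a non-empty subgraph with even degrees on the vertices where $R$ is not doubled. So either $R$ is doubled once and they form a 4-cycle, or $R$ is doubled twice and they form a triangle.

Describe an edge with label $Rpq$ by its pair $pq$. At a vertex where $R$ is doubled, the four pairs form a 4-cycle, and the germs of $R$ join opposite pairs. At any other vertex there are two pairs, and Lemma 3 gives:

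**(5.4)** If the pairs are $sp,sq$, then $s$ is doubled and the other labels are $gsp,gsq$ for some further region $g$. If they are disjoint pairs $pq,st$, then the other labels are $gps,gqt$ or $gpt,gqs$, where $g$ is the remaining region.

**$R$ is doubled once.** We may assume
$$[02]=ab,\quad[01]=bc,\quad[03]=cd,\quad[04]=da,\quad[12]=\pi,\quad[34]=\pi'.$$
Let $S$ be the set of four distinct labels on the cycle $1324$. Applying (5.4) at vertices 1 and 2 gives the following possibilities, where a star means exchanging $a$ and $c$.

| $\pi$ | possible sets $S$ |
|---|---|
| $ac$ or $de$ | $S_1=\{abd,acd,ace,bce\}$, $\ S_1^*$ |
| $bd$ or $be$ | $S_2=\{abc,abd,abe,bde\}$, $\ S_2^*$ |
| $ae$ | $S_3=\{abc,abd,ace,cde\}$, $\ S_4=\{abd,acd,ade,bde\}$, $\ S_5=\{abc,acd,ace,bde\}$ |
| $ce$ | $S_3^*$, $\ S_4^*$, $\ S_5$ |

These nine sets are distinct. The table for $\pi'$ is obtained by exchanging $b$ and $d$. That exchange swaps $S_1$ with $S_3$, swaps $S_2$ with $S_4$, and fixes $S_5$.

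If $S=S_5$, then $\{\pi,\pi'\}=\{ae,ce\}$. The edges $[01],[02],[12],[34]$ then have vector sum zero, but they are not a cut.

So up to symmetry $\pi'=ae$, and $S$ is $S_1$ or $S_2$. Starting on $[13]$ and passing $3,2,4,1$, the sheets are:

| $\pi$ | sheets |
|---|---|
| $ac$ | $bce\to bda\to adc\to eac\to ecb$ |
| $de$ | $abd\to ebc\to dac\to aec\to adb$ |
| $bd$ | $abc\to ebd\to eab\to adb\to abc$ |
| $be$ | $abc\to ebd\to bad\to bea\to cba$ |

None of these monodromies is a 3-cycle. Hence no region is doubled exactly once.

**$R$ is doubled twice,** say at vertices 4 and 5. The two 4-cycles of pairs share exactly one edge. So we may assume that $[45]=ab$, that the other pairs at 4 are $bc,cd,da$, and that those at 5 are $bd,de,ea$.

The vertices $1,2,3$ match these two triples of pairs. They cannot match $cd$ with $de$, since $R$ would close up along a triangle. In three of the four remaining matchings, $d$ is doubled exactly once. The fourth is
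$$[41]=cd,\ [51]=bd,\qquad[42]=da,\ [52]=de,\qquad[43]=bc,\ [53]=ea.$$

By (5.4), the label of $[12]$ is $dgh$ with $g\in\{a,e\}$ and $h\in\{b,c\}$, and it determines the labels of $[13]$ and $[23]$. If it is $dac$ or $deb$, the doubled region $d$ closes up along a triangle, which is impossible.

Write boundaries as cyclic sequences of vertices, so that $\partial R=5415342$. Two cases remain.

- If $[12]=dab$, then $\partial a=45312$, $\partial b=45123$ and $\partial d=4125132$. So $a+b+d-R$ is a 2-cycle mod 3.
- If $[12]=dec$, then $\partial a=4532$, $\partial b=4513$, $\partial c=4123$, $\partial d=2152314$ and $\partial e=5213$. So $3a+3b+c+2d-e+R$ is a 2-cycle mod 5.

Both contradict acyclicity.

### Step 8. Uniqueness

Every region now passes once through each vertex. So the regions are six 5-cycles of $K_5$ that cover each path of length two exactly once.

The twelve 5-cycles of $K_5$ form two orbits under the alternating group $A_5$. Each path of length two lies in exactly two 5-cycles. These differ by exchanging two consecutive vertices, so they lie in different orbits, and exactly one of them is a region. Such exchanges connect all twelve cycles. Hence the regions form one orbit.

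An odd permutation interchanges the two orbits. So $X$ is unique up to homeomorphism.

## 6. Proofs of Theorems C and A

**Proof of Theorem C.** We first show that every acyclic closed simple polyhedron with at most four vertices is contractible. Take a counterexample $X$ that is minimal in the order of Section 3.

Split $X=A\cup_\gamma B$ as in that section. By minimality the closed pieces of $A$ are contractible, so $A$ is contractible and $X\simeq B\cup_\gamma D^2$. Minimality then forces $A$ to be a disc. Thus $X$ is special.

By Proposition 6, $X$ has a region $a$ of type I. Lemma 1 and minimality give $X_a\simeq S^1$. So $\pi_1(X)$ is cyclic and perfect, hence trivial. This is a contradiction.

Now let $X$ be acyclic and special with at most five vertices. If $a$ has type I, the components of $Y(\langle a\rangle)$ have at most four vertices, so $\pi_1(X_a)=\mathbb Z$. If $a$ has type II, Lemma 1 gives
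$$\pi_1(X_a)=\langle x,t\mid txt^{-1}=x^{\pm2}\rangle,$$
which is solvable. In either case $\pi_1(X)$ is a perfect quotient of a solvable group. So it is trivial, and $X$ is contractible.

By Sections 4 and 5, at most one such polyhedron has no region of either type. The 2-skeleton of the Poincaré dodecahedral space is acyclic and special, has five vertices, and has fundamental group of order 120. So it is that polyhedron. ∎

**Proof of Theorem A.** Suppose the theorem fails. By Theorems B and C, some fake ball $M$ has the dodecahedral 2-skeleton as a shadow. Since $M$ is a 2-handlebody, $\pi_1(\partial M)\to\pi_1(M)$ is onto. But $\partial M\cong S^3$, while $\pi_1(M)$ has order 120. ∎

**Remark.** Type II cannot be omitted from Theorem C. Attach discs to $K_5$ along the closed walks
$$123,\quad2435,\quad4125,\quad142153,\quad542341,\quad3453251.$$
The result is an acyclic special polyhedron with no repeated label, so it has no region of type I. It also fails the cancellation condition of [KN], which for a special polyhedron implies that some $\langle a\rangle$ contains every region.
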